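\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title{Short proofs of power concavity for elliptic and parabolic problems
on rotationally symmetric balls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs, under slightly weaker hypotheses, of the three main theorems of
Ishige, Salani and Takatsu on strict power concavity in rotationally symmetric geodesic balls.
\begin{itemize}
\item The two elliptic theorems follow from the monotonicity of one Wronskian.
\item The parabolic theorem follows from one differential inequality for the geometric mean of
two values of the solution. The equation is not differentiated, the initial datum is not
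approximated, and no existence or regularity theory is used.
\end{itemize}
\end{abstract}

\section{Introduction}

Whether the solution of a Dirichlet problem inherits some concavity from its domain is an old
question. For a bounded convex domain in ${\bf R}^N$ there are two model answers.
\begin{itemize}
\item[(a)] A positive solution of $-\Delta u=\lambda u^\gamma$ with zero boundary values,
where $\lambda>0$ and $0\le\gamma\le1$, is $(1-\gamma)/2$-concave.
See \cite{BL,Kennington,Korevaar}.
\item[(b)] The Dirichlet heat flow preserves log-concavity, also in the presence of suitable
absorption terms. See \cite{BL,GK,Korevaar}.
\end{itemize}
Both statements can fail on a Riemannian manifold, see \cite{Shih} and \cite{ITT}.
Ishige, Salani and Takatsu \cite{IST} showed that they have strict counterparts for
rotationally symmetric solutions on balls, even in negative curvature.
The purpose of this paper is to prove their theorems more simply.
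\medskip

The setting is that of \cite{IST}. Let $(M,g)$ be a complete, connected, smooth Riemannian
manifold without boundary, of dimension $N\ge2$. Let $\rho$ be the distance from a point
$o\in M$, and suppose that the ball $B(R):=\{\rho<R\}$, where $0<R<\infty$, is
\begin{itemize}
\item[(C1)] rotationally symmetric, so that
$g=d\rho^2+\sigma(\rho)^2g_{{\bf S}^{N-1}}$ in geodesic polar coordinates on
$B(R)\setminus\{o\}$, with $\sigma>0$ in $(0,R)$;
\item[(C2)] strongly convex.
\end{itemize}
These two conditions are in force throughout. A function of the form $v\circ\rho$ is called
\emph{rotationally symmetric}. The following statements contain Theorems~1.1--1.3 and
Corollary~1.3 of \cite{IST} (see Remark~\ref{R:1}).

\begin{theorem}\label{T:1}
Let $F\in C^1((0,\infty))$ be positive, and let $u\in C^2(B(R))$ be a positive, rotationally
symmetric solution of
\begin{equation}\tag{{\bf E}}
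-\Delta u=F(u)\quad\mbox{in}\quad B(R).
\end{equation}
Suppose that, for some $\alpha\in[0,1]$,
\begin{itemize}
\item[{\rm(1)}] $s^{\alpha-1}F(s)$ is nonincreasing in $s>0$;
\item[{\rm(2)}] $(\log\sigma)''\le0$ in $(0,R)$.
\end{itemize}
Then $u$ is strictly $\alpha$-concave.
\end{theorem}

\begin{theorem}\label{T:2}
Let $\lambda_1$ be the first Dirichlet eigenvalue of $-\Delta$ in $B(R)$.
The corresponding positive eigenfunction is strictly $\alpha$-concave for every
$\alpha\in(0,1)$ such that
\[
(N-1)(\log\sigma)''\le-\alpha\lambda_1\quad\mbox{in}\quad(0,R).
\]
\end{theorem}

\begin{theorem}\label{T:3}
Let $G\in C([0,\infty))$, and let
\[
u\in C^{2,1}(B(R)\times(0,\infty))\cap C(\overline B(R)\times(0,\infty))
\cap C(B(R)\times[0,\infty))
\]
be a bounded nonnegative solution of
\begin{equation}\tag{{\bf P}}
\left\{\begin{array}{ll}
\partial_tu=\Delta u-G(u)&\mbox{in}\quad B(R)\times(0,\infty),\\[2pt]
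u=0&\mbox{on}\quad\partial B(R)\times(0,\infty),\\[2pt]
u(\cdot,0)=\varphi&\mbox{in}\quad B(R),
\end{array}\right.
\end{equation}
with $\varphi\not\equiv0$ rotationally symmetric and log-concave. Suppose that
\begin{itemize}
\item[{\rm(1)}] $(\log\sigma)'''\ge0$ in $(0,R)$;
\item[{\rm(2)}] $f(s):=e^{-s}G(e^s)$ is nonnegative, nondecreasing and convex on ${\bf R}$.
\end{itemize}
Then, at every time $t>0$, the function $u(\cdot,t)$ is strictly log-concave.
\end{theorem}

\begin{corollary}\label{C:1}
On a simply connected space form of curvature $K\le0$, the heat kernel $\Gamma(x,y,t)$ is a
strictly log-concave function of $x$.
\end{corollary}

In \cite{IST} the elliptic theorems are derived from the equation for $w=(v^\alpha-1)/\alpha$
($w=\log v$ if $\alpha=0$), where $u=v\circ\rho$. The value $w''(0)$ is computed, and first zeros
of $w'$ and of $w''$ are then excluded by successive arguments by contradiction.
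We do not need the equation for $w$. Up to a positive factor, $-w''$ is the Wronskian of
$v^{1-\alpha}$ and $-v'$. This Wronskian vanishes at the center, and the hypotheses of either
theorem make it increase. The device is that of Sturm's classical comparison theorem.
For eigenfunctions on spherical caps, the quotient $-v'/v$ was studied earlier in \cite{AB}.

The proof of Theorem~\ref{T:3} in \cite{IST} smooths $\varphi$ by the Euclidean heat flow,
relying on (b), and solves the approximate problems. It then differentiates the equation twice,
applies the maximum principle first to $(\log v)'$ and then to $(\log v)''$, controls both near
the boundary by Schauder estimates and Hopf's lemma, and passes to the limit in $C^2$.
We replace all these steps by one comparison, with an explicit barrier, which gives
\[
\sqrt{v(r-s,t)\,v(r+s,t)}\le v(z,t)\qquad\mbox{for}\quad z\le r.
\]
As in \cite{IST}, strictness then comes from a strong maximum principle.

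For $z=r$ this comparison is in the spirit of Korevaar's concavity maximum principle
\cite{Korevaar,GK}, and the idea that a mean of solutions is a subsolution underlies
\cite{ALL,IS}. Before \cite{IST}, Kim and Milman \cite{KM} had combined symmetry with a sign
condition on third derivatives to preserve log-concavity under diffusions in ${\bf R}^N$.
Such a condition helps only where the solution is known to decrease, and both \cite{KM} and
\cite{IST} work with second derivatives. Here the freedom to take $z<r$ supplies the sign of the
gradient at the point where it is needed, so monotonicity and log-concavity are obtained together.

\begin{remark}\label{R:1}
(i) The statements in \cite{IST} carry further hypotheses, which we do not use.
In Theorem~\ref{T:1} these are the Dirichlet condition, the continuity of $F$ at $0$, and strict
inequality in (2) for $\alpha=0,1$. In Theorem~\ref{T:3} they are $(\log\sigma)''<0$ and
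$G\in C^2((0,\infty))$. The condition $\varphi\not\equiv0$ is necessary, and is tacit in the
statement in \cite{IST}.

(ii) The exponent in Theorem~\ref{T:2} is not optimal in general. For Euclidean balls, positive
power concavity goes back to Lindqvist \cite{Lindqvist}, and Squassina \cite{Squassina} has
recently shown that the best exponent exceeds $8/(N+7)$.
\end{remark}

Section~2 reduces concavity in $B(R)$ to concavity in the radial variable.
Sections~3 and~4, which are independent of each other, treat the elliptic and the parabolic
problem. The Appendix proves the consequence of (C2) that we need.
No result of \cite{IST} is used.

\section{Preliminaries}

\subsection{Rotational symmetry}
Put
\[
m:=\sigma^{N-1},\qquad h:=(N-1)(\log\sigma)',\qquad Lv:=v''+hv'=\frac{(mv')'}{m}.
\]
We use the following standard facts (see \cite[Chapter~4]{Petersen}).
The group $O(N)$ acts on $B(R)$ by isometries fixing $o$, and away from $o$
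\begin{equation}\label{eq:hess}
\operatorname{Hess}\rho=\frac{\sigma'(\rho)}{\sigma(\rho)}\,(g-d\rho^2),
\qquad \Delta(v\circ\rho)=(Lv)\circ\rho .
\end{equation}
The function $\sigma$ is smooth on $[0,R)$, with $\sigma(0)=0$ and $\sigma'(0)=1$. Hence
\begin{equation}\label{eq:origin}
m(0)=0,\qquad
h'=(N-1)\frac{\sigma\sigma''-(\sigma')^2}{\sigma^2}\to-\infty\quad\mbox{as}\quad r\to0.
\end{equation}
If $v\circ\rho\in C^2(B(R))$, restriction to a diameter shows that $v\in C^2([0,R))$ and $v'(0)=0$.

\subsection{Convexity}
Condition (C2) means that any two points of $B(R)$ are joined by exactly one minimal geodesic
of $M$, and that this geodesic lies in $B(R)$. By Lemma~\ref{L:A}, every geodesic in $B(R)$ is
then minimal, and $\sigma'>0$ in $[0,R)$.

\subsection{Power concavity}
Let $\Phi_\alpha(s):=s^\alpha/\alpha$ for $\alpha>0$ and $\Phi_0(s):=\log s$.
A positive function $u$ in $B(R)$ is \emph{strictly $\alpha$-concave} if $\Phi_\alpha(u)$ is
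strictly concave along every nonconstant minimal geodesic. For $\alpha=0$ it is also called
\emph{strictly log-concave}. A nonnegative function $\varphi$ is \emph{log-concave} if
$\varphi(c(\theta))\ge\varphi(c(0))^{1-\theta}\varphi(c(1))^\theta$ for all minimal geodesics
$c:[0,1]\to B(R)$ and all $\theta\in(0,1)$.

\begin{lemma}\label{L:radial}
If $w$ is nonincreasing and strictly concave on $[0,R)$, then $w\circ\rho$ is strictly concave
along every nonconstant geodesic $c$ in $B(R)$.
\end{lemma}
\begin{proof}
If $c$ lies on a diameter, use the strict concavity of $w(|r|)$ on $(-R,R)$.
Otherwise $c$ avoids $o$ and is nowhere radial, so $(\rho\circ c)''>0$ by \eqref{eq:hess} and
$\sigma'>0$. The claim follows because $w$ is concave and strictly decreasing.
\end{proof}

\section{Proofs of Theorems~\ref{T:1} and \ref{T:2}}

Both theorems are cases of one lemma.

\begin{lemma}\label{L:W}
Let $\alpha\in[0,1]$, let $F\in C^1((0,\infty))$ be positive, and let
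$u=v\circ\rho\in C^2(B(R))$ be a positive solution of {\rm({\bf E})}. If
\[
Q:=-h'+(1-\alpha)\frac{F(v)}{v}-F'(v)\ge0\quad\mbox{in}\quad(0,R),
\]
then $u$ is strictly $\alpha$-concave.
\end{lemma}
\begin{proof}
Set $y:=-v'$ and $z:=v^{1-\alpha}$. Since $(my)'=mF(v)>0$ and $m(0)=0$, we have $y>0$ in $(0,R)$.
The equation $Lv=-F(v)$ shows that $v\in C^3((0,R))$. Differentiating it, and using the concavity
of $s\mapsto s^{1-\alpha}$, we get respectively
\[
Ly=-\big(h'+F'(v)\big)y,\qquad
Lz\le(1-\alpha)v^{-\alpha}Lv=-(1-\alpha)\frac{F(v)}{v}\,z .
\]
Thus the Wronskian $W:=m(zy'-yz')$ satisfies
\[
W(0)=0,\qquad W'=m(zLy-yLz)\ge myzQ\ge0 .
\]
By \eqref{eq:origin}, $Q>0$ near $0$, and so $W>0$ in $(0,R)$. For $w:=\Phi_\alpha(v)$ this gives
\[
w'=-\frac yz<0,\qquad w''=-\frac{W}{mz^2}<0\qquad\mbox{in}\quad(0,R),
\]
and Lemma~\ref{L:radial} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:1}]
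Condition (1) says that $F'(s)\le(1-\alpha)F(s)/s$, and condition (2) that $h'\le0$.
Hence $Q\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:2}]
Since $\lambda_1$ is simple, a first eigenfunction is determined by its value at $o$, and is
therefore $O(N)$-invariant. For $F(s)=\lambda_1s$ we have $Q=-h'-\alpha\lambda_1\ge0$.
\end{proof}

\section{Proof of Theorem~\ref{T:3}}

In this section conditions (1) and (2) of Theorem~\ref{T:3} are assumed. Thus $h$ is convex.
The function $G(s)=sf(\log s)$ is nondecreasing, is locally Lipschitz in $(0,\infty)$, and
satisfies $0\le G(s)\le Cs$ on each bounded interval.
Primes and $L$ always act on the variable $r$.

To a nonnegative function $U(r,t)$ we associate the geometric mean
\begin{equation}\label{eq:V}
V(r,s,t):=\sqrt{U(r-s,t)\,U(r+s,t)} .
\end{equation}
The next computation yields both log-concavity and its strictness.

\begin{lemma}\label{L:mean}
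Let $0<r\pm s<R$, and let $U$ be positive and $C^{2,1}$ near the two points $(r\pm s,t)$.
If $U'\le0$ and $\partial_tU\le LU-G(U)$ at these points, then at $(r,s,t)$
\begin{equation}\label{eq:mean}
\partial_tV\le LV+\beta\,\partial_sV-G(V),\qquad
\beta:=\frac{\partial_sV}{V}+\frac{h(r+s)-h(r-s)}{2}.
\end{equation}
The inequality is strict if the one for $\partial_tU$ is.
\end{lemma}
\begin{proof}
Let $p:=U'/U$, and let a subscript $\pm$ denote evaluation at $r\pm s$.
Differentiating $\log V$ gives $p_\pm=(V'\pm\partial_sV)/V$ and $(p_+'+p_-')/2=(V'/V)'$. Hence
\begin{align*}
\frac{\partial_tV}{V}
&\le\frac12\sum_\pm\big(p_\pm'+p_\pm^2+h_\pm p_\pm-f(\log U_\pm)\big)\\
&=\frac{V''}{V}+\frac{h_++h_-}{2}\,\frac{V'}{V}+\beta\,\frac{\partial_sV}{V}
-\frac{f(\log U_+)+f(\log U_-)}{2}.
\end{align*}
By convexity, the two averages in the last line are at least $h(r)$ and $f(\log V)$,
respectively. Since $V'\le0$, we obtain \eqref{eq:mean}.
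\end{proof}

The solution may be discontinuous at $\partial B(R)\times\{0\}$, and $h$ is singular at $r=0$.
One barrier removes both difficulties.

\begin{lemma}\label{L:barrier}
For each $\epsilon>0$ there is a smooth function $b=b_\epsilon>0$ on $[0,R]\times[0,\infty)$ with
\[
\partial_tb>Lb\quad\mbox{for}\quad0<r<R,\qquad b'(0,t)<0,\qquad b(R,0)=1/\epsilon,
\]
and $b_\epsilon(r,t)\to0$ as $\epsilon\to0$ whenever $t>0$.
\end{lemma}
\begin{proof}
Since $\sigma$ is the length of a Jacobi field along a radius, and this field extends past $r=R$,
the derivative $\sigma'$ is bounded. As $\sigma'>0$ in $[0,R)$, the function $rh(r)$ is positive
and bounded. Put
\[
\xi:=\frac{R^2-r^2}{2R},\qquad\tau:=t+\epsilon^8,\qquad
k:=\tau^{-1/4}\exp\Big(\kappa t-\frac{\xi^2}{8\tau}\Big).
\]
With $Y:=\xi/(4\tau)$ we have $\partial_tk/k=\kappa-1/(4\tau)+2Y^2$ and $k'/k=rY/R$, whence
\[
\frac{\partial_tk-Lk}{k}=\kappa+\Big(2-\frac{r^2}{R^2}\Big)Y^2-\frac{3+rh}{R}\,Y .
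\]
This is positive for a large constant $\kappa$ independent of $\epsilon$.
Since $L(R-r)=-h<0$, we can take $b:=\epsilon(k+R-r)$.
\end{proof}

\begin{lemma}\label{L:weak}
Let $u$ be as in Theorem~{\rm\ref{T:3}}. Then $u(x,t)=v(\rho(x),t)$ for some function $v$, and
\begin{equation}\label{eq:three}
\sqrt{v(r-s,t)\,v(r+s,t)}\le v(z,t)
\quad\mbox{for}\quad0\le r\pm s<R,\quad0\le z\le r,\quad t\ge0.
\end{equation}
\end{lemma}
\begin{proof}
Fix $T>0$ and take $b=b_\epsilon$ with $1/\epsilon>\sup u$. By this choice and the Dirichlet
condition, the set $\{u\ge b\circ\rho,\ t\le T\}$ is a compact subset of $B(R)\times[0,T]$.
Therefore each of the two suprema below, taken over $t\le T$, is attained if it is positive.

Let $A\in O(N)$. A positive maximum of $u-b\circ\rho-u\circ A$ cannot occur at $t=0$ or at $o$,
where $u=u\circ A$. At any other point it would give
\[
0\le(\partial_t-\Delta)(u-b\circ\rho-u\circ A)<G(u\circ A)-G(u)\le0 .
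\]
Letting $\epsilon\to0$, we find $u\le u\circ A$ for all $A$. So $u$ is rotationally symmetric.

At $t=0$, inequality \eqref{eq:three} holds because $\varphi$ is even and log-concave along a
diameter. Define $V$ by \eqref{eq:V} with $U:=\max\{v-b,0\}$, and suppose that
$V(r,s,t)-v(z,t)$ has a positive maximum over the range in \eqref{eq:three} with $t\le T$.
At the maximum point, $t>0$ and $U(r\pm s,t)>0$.
Either of the points $r\pm s$ can be moved to the right, with the other one and $z$ fixed,
without violating $z\le r$. Hence
\[
U'(r\pm s,t)\le0 .
\]
Since $(v-b)'(0,t)>0$, neither point is $0$, and consequently $\partial_sV=0$.
At both points $\partial_tU<LU-G(v)\le LU-G(U)$, so Lemma~\ref{L:mean} gives
\[
\partial_tV<LV-G(V).
\]
Choose $x$ with $\rho(x)=z$. Then $LV\le\Delta u(x,t)$.
Indeed, if $z=r$, varying $r$ and $z$ together gives $V'=v'$ and $V''\le v''$.
If $z<r$, then $V$ has a local maximum in $r$ and $u(\cdot,t)$ has a local minimum at $x$,
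so $LV\le0\le\Delta u(x,t)$. We arrive at the contradiction
\[
0\le\partial_tV-\partial_tv(z,t)<G(v(z,t))-G(V)\le0 .
\]
Thus $V(r,s,t)\le v(z,t)$, and \eqref{eq:three} follows as $\epsilon\to0$.
\end{proof}

For strictness we apply to \eqref{eq:mean} the classical argument of Hopf and
Nirenberg \cite{Nirenberg}. We include it because \eqref{eq:mean} has no diffusion in $s$.

\begin{lemma}\label{L:strict}
Let $u=v\circ\rho$ be a positive $C^{2,1}$ solution of $\partial_tu=\Delta u-G(u)$ in
$B(R)\times(0,\infty)$ which satisfies \eqref{eq:three} for $t>0$.
Then, for each $t_0>0$, the function $u(\cdot,t_0)$ is strictly log-concave or constant.
\end{lemma}
\begin{proof}
The cases $s=0$ and $z=r$ of \eqref{eq:three} show that $\log v$ is nonincreasing and concave
in $r$. Take $U=v$ in \eqref{eq:V}. By Lemma~\ref{L:mean}, the function
$D:=v(r,t)-V(r,s,t)\ge0$ satisfies
\[
{\mathcal P}D:=\partial_tD-LD-\beta\,\partial_sD+aD\ge0
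\quad\mbox{in}\quad{\mathcal O}:=\{0<r\pm s<R,\ t>0\}.
\]
Here $a:=(G(v)-G(V))/(v-V)$, read as $0$ where $v=V$, is nonnegative and locally bounded.

If $\log v(\cdot,t_0)$ is strictly concave, Lemma~\ref{L:radial} finishes the proof.
Otherwise $D$ vanishes at some $(r_0,s_0,t_0)\in{\mathcal O}$ with $s_0>0$.
Suppose that $D$ is positive at some $(r_1,s_0,t_0)\in{\mathcal O}$, and put
\[
\ell:=\frac{r-r_0}{r_1-r_0},\qquad
\phi:=\ell+\delta-\frac{(s-s_0)^2+(t-t_0)^2}{\delta},\qquad
E:=\{\phi\ge0,\ \ell\le1\}.
\]
For small $\delta>0$, the set $E$ is a compact subset of ${\mathcal O}$, and $D>0$ on
$E\cap\{\ell=1\}$. For large $\mu$, the function $\zeta:=e^{\mu\phi}-1$ satisfies
\[
{\mathcal P}\zeta=e^{\mu\phi}\big(-\mu^2(r_1-r_0)^{-2}+O(\mu)\big)<0\quad\mbox{on}\quad E.
\]
For small $\eta>0$, the function $D-\eta\zeta$ is nonnegative on $\partial E$ and negative at
$(r_0,s_0,t_0)$. It therefore has a negative interior minimum, at which
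${\mathcal P}(D-\eta\zeta)\le0$. This contradicts ${\mathcal P}D\ge0>{\mathcal P}\zeta$.

Hence $D(r,s_0,t_0)=0$ for all $r\in(s_0,R-s_0)$. The concave function $\log v(\cdot,t_0)$ is
then affine on each interval $[r-s_0,r+s_0]$, and so on all of $(0,R)$.
Since $v'(0,t_0)=0$, it is constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:3}]
For large $C$, the function $e^{Ct}u$ is a nonnegative supersolution of the heat equation.
By the strong maximum principle \cite{Nirenberg}, such a function vanishes on
$B(R)\times(0,t_0]$ if it vanishes at a point of $B(R)\times\{t_0\}$ with $t_0>0$.
As $\varphi\not\equiv0$, we get $u>0$ in $B(R)\times(0,\infty)$.
The Dirichlet condition then prevents $u(\cdot,t)$ from being constant, and
Lemmas~\ref{L:weak} and \ref{L:strict} give the result.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:1}]
We exhaust the space by balls, as in \cite{IST}. Take $o=y$. Every ball $B(n)$ satisfies (C1)
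and (C2), and $(\log\sigma)'''=2\sigma'/\sigma^3>0$.
For $0<\delta<1$, let $\varphi_\delta$ be the multiple of $\max\{\delta-\rho,0\}$ with
integral $1$. It is log-concave because $\rho$ is convex. By Lemma~\ref{L:weak}, its Dirichlet
heat flow in $B(n)$ is rotationally symmetric and satisfies \eqref{eq:three}.

The Dirichlet heat kernels of $B(n)$ increase to $\Gamma$, which is smooth and positive, with
$\int\Gamma(\cdot,o,t)\le1$ (see \cite[Chapter~VIII]{Chavel}).
Letting $n\to\infty$ and then $\delta\to0$, we see that $\Gamma(\cdot,o,t)$ is rotationally
symmetric and satisfies \eqref{eq:three} for $t>0$. As the space has infinite volume,
$\Gamma(\cdot,o,t)$ is not constant on large balls. Apply Lemma~\ref{L:strict} on these balls.
\end{proof}

\appendix
\section{Appendix}

The positivity of $\sigma'$ is also stated in \cite[Lemma~A.1]{IST}. We deduce it from Brouwer's
invariance of domain: a continuous injection between $N$-dimensional manifolds without boundary
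is an open map.

\begin{lemma}\label{L:A}
Every geodesic in $B(R)$ is minimal, and $\sigma'>0$ in $[0,R)$.
\end{lemma}
\begin{proof}
Let $c(\theta)=\exp_p(\theta\xi)$, $0\le\theta\le1$, be a geodesic in $B(R)$.
By (C2), for each $x\in B(R)$ there is exactly one $X(x)\in T_pM$ with $\exp_pX(x)=x$ and
$|X(x)|=\operatorname{dist}(p,x)$. The map $X$ is injective, and it is continuous because it is
bounded and has closed graph. So $X(B(R))$ is open. The set
\[
\{\theta\in[0,1]:X(c(\theta))=\theta\xi\}=\{\theta\in[0,1]:\theta\xi\in X(B(R))\}
\]
is thus both closed and open in $[0,1]$. It contains $0$, hence also $1$, and $c$ is minimal.

If $\sigma'(r)=0$ for some $r\in(0,R)$, then the sphere $\{\rho=r\}$ is totally geodesic by
\eqref{eq:hess}. Its great circles are closed geodesics in $B(R)$, and these are not minimal.
So $\sigma'$ has no zero, and $\sigma'(0)=1$ fixes its sign.
\end{proof}

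\end{document}
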